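\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\sk}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Logarithmic convexity and heat smoothing]
{Almost logarithmic convexity and heat smoothing in $L^p$ on groups and product spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every symmetric conjugation-invariant random walk on a finite group and every $p>2$, the initial rate of decay of the $L^p$ norm along the heat flow controls the decay at all later times, up to a logarithmic factor. The constant depends on $p$ only. This gives heat smoothing at an almost linear rate on the tail spaces of arbitrary product probability spaces, uniformly in the factors, and on the spectral tails of all normal Cayley graphs. The loss is one logarithm for $2<p\leq4$ and less than a squared logarithm for every finite $p$. We do not remove it.
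\end{abstract}

\maketitle

\section{Introduction and the main result}

Let $G$ be a finite group with its uniform probability measure. Let $\nu:G\to[0,\infty)$ be {\it symmetric} and {\it central}, that is,
\begin{equation}
\label{eq: central}
\nu(a^{-1})=\nu(a)=\nu(bab^{-1}),\qquad a,b\in G.
\end{equation}
For $f:G\to\C$ write $S_af(x)=f(ax)$, and put
\[
A=\sum_{a\in G}\nu(a)S_a,\qquad
L=\sum_{a\in G}\nu(a)(I-S_a),\qquad
T_t=e^{-tL}.
\]
Then $(T_t)_{t\geq0}$ is a symmetric Markov semigroup. As $G$ is finite, $T_t$ is defined for negative $t$ as well. By \eqref{eq: central}, the operators $A$, $L$ and $T_t$ commute with every $S_a$.

This class contains every symmetric random walk on a finite abelian group. It also contains random transpositions on the symmetric group and, more generally, the walks on all normal Cayley graphs.

Throughout the paper $2<p<\infty$. We define an integer $N\geq1$ and an exponent $\alpha$ by
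\begin{equation}
\label{eq: alpha}
2^N<p\leq2^{N+1},\qquad \alpha=2-2^{1-N}.
\end{equation}
Thus $\alpha=1$ for $p\leq4$, and always $\alpha<2$. The positive constants $c_p,C_p$, and those implied by $\lesssim$ and $\approx$, depend on $p$ only.

\subsection{The $L^p$ frequency}
The {\it frequency} of $f\ne0$ is
\[
\cN_p(f)=\frac{\Re\sk{Lf}{|f|^{p-2}f}}{\|f\|_p^p}\geq0 .
\]
It is the instantaneous rate of decay of the norm:
\begin{equation}
\label{eq: rate}
-\frac{d}{dt}\log\|T_tf\|_p=\cN_p(T_tf).
\end{equation}
By the spectral theorem $t\mapsto\log\|T_tf\|_2$ is convex, and so
\begin{equation}
\label{eq: L2}
\log\frac{\|f\|_2}{\|T_sf\|_2}\leq s\,\cN_2(f).
\end{equation}
Outside Hilbert space, the classical substitute is the convexity estimate of Krein and Prozorovskaya \cite{KP}. For a semigroup which is bounded and holomorphic in a sector of angle $\vartheta<\pi/2$, it replaces the linear growth in $s$ in \eqref{eq: L2} by the power $s^{\pi/(2\vartheta)}$. Our aim is to recover linear growth up to a logarithm.

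\subsection{Heat smoothing on tail spaces}
Let $\Omega=\Omega_1\times\dots\times\Omega_n$ be a product of probability spaces. Denote by $E_i$ integration in the $i$-th variable, and let
\[
\Delta=\sum_{i=1}^n(I-E_i).
\]
The eigenvalues of $\Delta$ belong to $\{0,\dots,n\}$. The {\it $d$-th tail space} is the sum of the eigenspaces with eigenvalue at least $d$.

For the Hamming cube $\Omega=\{-1,1\}^n$, Mendel and Naor \cite[Remark 5.5]{MN} asked whether $e^{-t\Delta}$ decays on this space like $e^{-c_pdt}$ in $L^p$. This is the {\it heat smoothing conjecture}. Heilman, Mossel and Oleszkiewicz \cite{HMO} proved the case $d=1$, for all symmetric Markov semigroups with a spectral gap. Eskenazis and Ivanisvili \cite{EI} obtained estimates for all $d$ which lose a power of $d$. Heilman and Ivanisvili \cite{HI} showed that the conjecture is false for exponents below $2$. The closest earlier result is due to Cortooms \cite{Cor}, which we quote from \cite{HI}: on the cube, and for $p>2$, decay holds at the rate $c_p\,d/\log^2(e+d)$.

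In our first theorem the factors $\Omega_i$ are arbitrary. It covers, for instance, biased cubes uniformly in the bias, where no uniform hypercontractivity is available.

\begin{thm}
\label{t: product}
Let $\Omega$ be any finite product of probability spaces and $d\geq1$. If $f\in L^p(\Omega)$ belongs to the $d$-th tail space, then
\[
\|e^{-t\Delta}f\|_p\leq\exp\left(-\frac{c_p\,d\,t}{\log^\alpha(e+d)}\right)\|f\|_p,\qquad t\geq0.
\]
\end{thm}

The second theorem requires neither a product structure nor commutativity.

\begin{thm}
\label{t: group}
Let $\nu$ satisfy \eqref{eq: central}, and let $f$ be a sum of eigenfunctions of $L$ with eigenvalues at least $k>0$. Suppose that $\|T_s\|_{2\to p}\leq e^{ks/2}$ for some $s>0$. Then
\[
\|T_tf\|_p\leq\exp\left(-\frac{c_p\,k\,t}{\log^\alpha(e+ks)}\right)\|f\|_p,\qquad t\geq0.
\]
If $|G|\geq2$, one may always take $ks=\log|G|$.
\end{thm}

Both theorems are proved in Section \ref{s: smoothing}.

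\subsection{Main result: almost logarithmic convexity}
The above statements follow from an $L^p$ version of \eqref{eq: L2}, in which nothing is assumed about the spectrum of $f$.

\begin{thm}
\label{t: main}
Let $G$ be a finite group and let $\nu$ satisfy \eqref{eq: central}. For every nonzero $f:G\to\C$ and every $s>0$,
\begin{equation}
\label{eq: main}
\log\frac{\|f\|_p}{\|T_sf\|_p}\leq C_p\,s\,\cN_p(f)\,\log^\alpha\big(e+s\,\cN_p(f)\big).
\end{equation}
The constant does not depend on $G$ or $\nu$.
\end{thm}

Without the last factor, \eqref{eq: main} would imply the heat smoothing conjecture for $p>2$. Our argument falls short of this, and we do not know whether a logarithmic loss is necessary.

\section{Proof of Theorems \ref{t: product} and \ref{t: group}}
\label{s: smoothing}

In this section we assume Theorem \ref{t: main}. It converts decay at one late time into decay at time zero.

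\begin{lemma}
\label{l: convert}
If $f\neq0$ and $\|T_sf\|_p\leq e^{-ks}\|f\|_p$ for some $k,s>0$, then
\[
\cN_p(f)\gtrsim \frac{k}{\log^\alpha(e+ks)}.
\]
\end{lemma}

\begin{proof}
This is clear if $\cN_p(f)\geq k$. Otherwise \eqref{eq: main} gives $ks\leq C_p\,s\,\cN_p(f)\log^\alpha(e+ks)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t: group}]
We have
\[
\|T_{2s}f\|_p\leq e^{ks/2}\|T_sf\|_2\leq e^{-ks/2}\|f\|_2\leq e^{-ks/2}\|f\|_p .
\]
The same holds with $T_tf$ in place of $f$. Apply Lemma \ref{l: convert} with $k/4$ and $2s$, and integrate \eqref{eq: rate}. The last assertion follows from $\|u\|_p\leq\|u\|_\infty\leq|G|^{1/2}\|u\|_2$.
\end{proof}

The tail space is invariant under $e^{-t\Delta}$. Hence, as in \eqref{eq: rate}, Theorem \ref{t: product} reduces to the inequality
\begin{equation}
\label{eq: poincare}
\Re\sk{\Delta f}{|f|^{p-2}f}\geq\frac{c_p\,d}{\log^\alpha(e+d)}\,\|f\|_p^p
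\end{equation}
for all $f$ in the $d$-th tail space.

\subsection{Special case: uniform measures}
Let $\Omega=G=\Z_j^n$ for some $j\geq2$. Set $\nu(a)=1/j$ if $a$ has exactly one nonzero coordinate, and $\nu(a)=0$ otherwise. Then $L=\Delta$.

We use the following theorem of Stein \cite[Chapter III]{Stein}; see also \cite{LP}. There is $\vartheta_p\in(0,\pi/2)$ such that every symmetric Markov semigroup is contractive on $L^p$ for complex times $z$ with $|\arg z|\leq\vartheta_p$.

Put $R=\pi/\tan\vartheta_p$. Then $\|e^{-z\Delta}f\|_p\leq\|f\|_p$ for $z=R+iy$ with $|y|\leq\pi$. Moreover, $e^{dz}e^{-z\Delta}f$ is an $L^p$-valued polynomial in $\zeta=e^{-z}$. The maximum principle in the disc $|\zeta|\leq e^{-R}$ gives
\[
\|e^{-2R\Delta}f\|_p\leq e^{-Rd}\|f\|_p .
\]
Now \eqref{eq: poincare} follows from Lemma \ref{l: convert} with $k=d/2$ and $s=2R$.

\subsection{General case: arbitrary factors}
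Suppose first that the $\Omega_i$ are finite, with rational weights. For a suitable $j$ there are measure-preserving maps $\Z_j\to\Omega_i$. Composition with their product preserves integrals and intertwines the operators $E_i$, so \eqref{eq: poincare} holds on $\Omega$.

On finite spaces, $\Delta$ and the projection onto the tail space depend continuously on the weights, being polynomials in the $E_i$. This gives \eqref{eq: poincare} for arbitrary weights.

Finally, any $f\in L^p(\Omega)$ is a limit in $L^p$ of its conditional expectations with respect to products of finite $\sigma$-algebras. These conditional expectations commute with each $E_i$, hence preserve the tail space. Both sides of \eqref{eq: poincare} are continuous on $L^p$, and Theorem \ref{t: product} follows. \qed

\section{Proof of Theorem \ref{t: main}}

We replace $\|T_tf\|_p^2$ by a supremum $\cB(t)$ of squares of weighted $L^2$ norms, in which the weights are smoothed faster than $f$. The proof has three parts:
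\begin{enumerate}
\item three lower bounds for second derivatives;
\item convexity of $\log\cB$ as a function of $t^{1+\eta}$, where $\eta>0$ is small;
\item an estimate of $\cB$ at one early time.
\end{enumerate}

Both sides of \eqref{eq: main} are continuous in $\nu$. After adding a small constant to $\nu$ we may therefore assume that $T_t$ has a strictly positive kernel for $t>0$.

\subsection{Second derivatives}
We write $\partial$ and $\partial^2$ for derivatives in $\e$ at $\e=0$. If $u_\e$ is a curve of functions, $u$ stands for $u_0$. For positive smooth functions $h_j(\e)$ we have
\begin{equation}
\label{eq: sum}
\partial^2\log\sum_jh_j\geq\sum_j\pi_j\,\partial^2\log h_j,
\qquad \pi_j=\frac{h_j(0)}{\sum_ih_i(0)},
\end{equation}
because the difference is the variance of $\partial\log h_j$ under $\pi$.

The first lemma is a version of Poon's monotonicity of the parabolic frequency \cite{Poon}. For expansions in iterated gradients like the one in its proof, see Ledoux \cite{Ledoux}.

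\begin{lemma}
\label{l: poon}
Let $u:G\to\C$ be nonzero and $x\in G$. For $\sigma>0$, the function $Q(\sigma)=T_\sigma\big(|T_{-\sigma}u|^2\big)(x)$ satisfies
\[
(\log Q)'\geq0,\qquad (\log Q)''\geq-\frac{(\log Q)'}{\sigma}.
\]
\end{lemma}

\begin{proof}
On functions on $G\times G$ consider
\[
\Gamma=\sum_a\nu(a)(S_a-I)\otimes(S_a-I)
=L\otimes I+I\otimes L-\sum_a\nu(a)(I-S_a\otimes S_a).
\]
The three operators on the right commute, and on the diagonal the last sum acts as $L$. Hence $Q(\sigma)=e^{\sigma\Gamma}(u\otimes\bar u)(x,x)=\sum_{k\geq0}c_k\sigma^k$, where
\[
c_k=\frac1{k!}\sum_{a_1,\dots,a_k}\nu(a_1)\cdots\nu(a_k)\,
\big|(S_{a_1}-I)\cdots(S_{a_k}-I)u(x)\big|^2\geq0 .
\]
Give $k$ the probability $c_k\sigma^k/Q(\sigma)$. Then $(\log Q)'=\E k/\sigma$ and $(\log Q)''=(\operatorname{Var}k-\E k)/\sigma^2$.
\end{proof}

For a smooth curve $u_\e$ of strictly positive functions and $\mu\geq0$, define
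\[
\cD_\mu[u]=\partial^2\log\big(T_{\mu\e}u_\e\big)=\partial^2\log\big(e^{\mu\e A}u_\e\big).
\]
Fix $x$, and let $g_a=u(ax)/u(x)$ and $\beta=\partial\log u_\e$. If $X=\sum_ac_aS_a$ with real $c_a$, direct differentiation gives
\begin{equation}
\label{eq: second}
\begin{aligned}
\partial^2\log\big(e^{\e X}u_\e\big)(x)
={}&\sum_{a,b}c_ac_b\,(g_{ab}-g_ag_b)\\
&+2\sum_ac_ag_a\big(\beta(ax)-\beta(x)\big)+\partial^2\log u_\e(x).
\end{aligned}
\end{equation}

The second lemma carries $\cD_\mu$ through a power and a smoothing. It plays the role of the Euclidean bound $D^2\log u\geq-I/(2t)$ for positive solutions of the heat equation; compare its use by Bennett and Bez \cite{BB}.

\begin{lemma}
\label{l: power}
Let $\tau>0$, $\lambda,\mu\geq0$ and $\kappa\geq1$. Let $W_\e$ be a smooth curve of strictly positive functions, $V_\e=T_{\tau+\lambda\e}W_\e$ and $g_a=S_aV/V$. Then, pointwise on $G$,
\[
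\frac1\kappa\,\cD_\mu[V^\kappa]\geq
\frac{T_\tau\big(W\,\cD_{\mu+\lambda}[W]\big)}{V}
-\frac{\mu^2}{\tau}\sum_a\nu(a)\,g_a\big(g_a^{\kappa-1}-1\big)^2 .
\]
\end{lemma}

\begin{proof}
Fix $x$ and regard $g_a=g_a(x)$ and $d_a=g_a^{\kappa-1}-1$ as constants. Put $D=\sum_a\nu(a)d_aS_a$. Apply \eqref{eq: second} to $V_\e^\kappa$ with $X=\mu A$, and to $V_\e$ with $X=\mu(A+D)$. By convexity,
\[
g_{ab}^\kappa-(g_ag_b)^\kappa\geq\kappa\,(g_ag_b)^{\kappa-1}(g_{ab}-g_ag_b),
\]
while the other terms of the first formula are exactly $\kappa$ times those of the second. Hence
\[
\frac1\kappa\,\cD_\mu[V^\kappa](x)\geq\partial^2\log\big(e^{\mu\e(A+D)}V_\e\big)(x)
=\partial^2\log\big(e^{\tau A+\mu\e D}\,\widetilde W_\e\big)(x),
\]
where $\widetilde W_\e=T_{(\mu+\lambda)\e}W_\e$. The equality holds because $A$ commutes with $D$ and $A+L$ is a scalar. Now expand:
\[
e^{\tau A+\mu\e D}\,\widetilde W_\e(x)=\sum_{k\geq0}\frac1{k!}\sum_{a_1,\dots,a_k}
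\widetilde W_\e(a_k\cdots a_1x)\prod_{i=1}^k\nu(a_i)\big(\tau+\mu\e d_{a_i}\big).
\]
For small $\e$ the terms which do not vanish identically are positive, and the series may be differentiated termwise. Let $\E$ be the expectation over words $(a_1,\dots,a_k)$, weighted by the terms at $\e=0$. By \eqref{eq: sum},
\[
\frac1\kappa\,\cD_\mu[V^\kappa](x)\geq
\E\,\cD_{\mu+\lambda}[W](a_k\cdots a_1x)-\frac{\mu^2}{\tau^2}\,\E\sum_{i=1}^kd_{a_i}^2 .
\]
For any function $h$ we have $\E\,h(a_k\cdots a_1x)=T_\tau(Wh)(x)/V(x)$. With $D'=\sum_a\nu(a)d_a^2S_a$, the same expansion gives
\[
\E\sum_{i=1}^kd_{a_i}^2=\partial\log\big(e^{\tau A+\e\tau D'}W\big)(x)
=\tau\frac{D'V(x)}{V(x)}=\tau\sum_a\nu(a)g_ad_a^2 .\qedhere
\]
\end{proof}

The third lemma has no error term.

\begin{lemma}
\label{l: top}
Let $r\geq2$, $\mu\geq0$, and let $w>0$ satisfy $\|w\|_r=1$. There is a smooth curve $w_\e>0$ with $w_0=w$ and $\|w_\e\|_r=1$, for which
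\[
\int w^r\,\cD_\mu[w]\geq0 .
\]
\end{lemma}

\begin{proof}
Write $\E h=\int w^rh$, $Y=A(w^{r-1})/w^{r-1}$ and $Z=Aw/w$. The symmetry of $A$ gives
\[
\E Y=\E Z,\qquad \E\frac{A^2w}{w}=\E(YZ),\qquad \E\frac{A(wh)}{w}=\E(Yh).
\]
Take $\varphi=\mu(Y-Z)/r$ and $w_\e=we^{\e\varphi}/\|we^{\e\varphi}\|_r$. Since $\E\varphi=0$, we have $\partial\log w_\e=\varphi$ and $\partial^2\log w_\e=-r\,\E\varphi^2$. By \eqref{eq: second},
\[
\begin{aligned}
\E\,\cD_\mu[w]&=\mu^2\,\E\big[(Y-Z)Z\big]+2\mu\,\E\big[(Y-Z)\varphi\big]-r\,\E\varphi^2\\
&=\frac{\mu^2}{r}\,\E\big[Y^2+(r-2)YZ-(r-1)Z^2\big].
\end{aligned}
\]
Let $\int^*$ denote integration in $x$, followed by summation in $a,b$ against $\nu(a)\nu(b)$. We claim that
\[
\begin{aligned}
\E Y^2&=\int^*w(x)^{2-r}\big(w(ax)w(bx)\big)^{r-1},\\
\E(YZ)&=\int^*w(x)\,w(abx)^{r-1},\\
\E Z^2&=\int^*w(abx)^{r-2}\,w(ax)\,w(bx).
\end{aligned}
\]
The first line is the definition of $Y$, and the second is $\sk{w}{A^2(w^{r-1})}$. For the third, start from
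\[
\E Z^2=\sum_{a',b'}\nu(a')\nu(b')\int w(y)^{r-2}w(a'y)w(b'y)\,dy
\]
and substitute $a'=ab^{-1}a^{-1}$, $b'=a^{-1}$, $y=abx$. This is a bijection of $G^3$. It gives $a'y=ax$ and $b'y=bx$, and $\nu(a')\nu(b')=\nu(a)\nu(b)$ by \eqref{eq: central}.

The third integrand is the geometric mean of the first two, with weights $1/(r-1)$ and $(r-2)/(r-1)$. It is at most their arithmetic mean with the same weights, which proves the lemma.
\end{proof}

\subsection{Bellman functional}
Recall $N$ from \eqref{eq: alpha}. For $1\leq l\leq N$ define $q_l$ by $1/q_l=1-2^l/p$, and put
\[
r=q_N,\qquad K_l=q_l/q_1,\qquad K=K_N,\qquad \kappa_l=q_l/q_{l-1}\quad(l\geq2).
\]
Then $q_1$ is the conjugate exponent of $p/2$, and
\begin{equation}
\label{eq: exponents}
r\geq2,\qquad \kappa_l>1,\qquad 2\kappa_l-1=q_l .
\end{equation}

Let $m\geq1$ be a parameter, to be chosen at the end. Define the speeds
\[
\lambda_l=m^{\,1+2^{l-N}-2^{1-N}},\qquad \mu_l=1+\lambda_1+\dots+\lambda_l .
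\]
They satisfy $\lambda_1=m$, $\lambda_N=m^\alpha$ and, for $l\geq2$,
\begin{equation}
\label{eq: speeds}
\mu_{l-1}\leq N\lambda_{l-1},\qquad \frac{\lambda_{l-1}^2}{\lambda_l\lambda_N}=\frac1m .
\end{equation}

Given $t\geq0$ and $w\geq0$, define by downward recursion
\begin{equation}
\label{eq: weights}
W_N=w,\qquad V_l=T_{\lambda_lt}W_l,\qquad W_{l-1}=V_l^{\kappa_l}\qquad(2\leq l\leq N).
\end{equation}
When $p\leq4$ this simply says $W_1=w$. Set
\[
F(t,w)=\int T_{\lambda_1t}\big(|T_tf|^2\big)\,W_1,
\qquad
\cB(t)=\max\big\{F(t,w)\,;\ w\geq0,\ \|w\|_r=1\big\}.
\]
The function $\cB$ is positive and continuous on $[0,\infty)$. By contractivity, $\int W_{l-1}^{q_{l-1}}=\int V_l^{q_l}\leq\int W_l^{q_l}$, with equality when $t=0$. H\"older's inequality and its equality case therefore give
\begin{equation}
\label{eq: size}
\cB(t)\leq\|T_tf\|_p^2,\qquad \cB(0)=\|f\|_p^2 .
\end{equation}

\subsection{Heat flow}

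\begin{prop}
\label{p: convex}
There is $\eta$ with $0<\eta\lesssim1/m$ such that $\log\cB(t)$ is a convex function of $t^{1+\eta}$. In particular, for $0<t_0\leq s$,
\begin{equation}
\label{eq: chord}
\log\frac{\cB(0)}{\cB(s)}\leq\left(\frac{s}{t_0}\right)^{1+\eta}\log\frac{\cB(0)}{\cB(t_0)} .
\end{equation}
\end{prop}

The proof occupies this subsection. Fix $t>0$ and a maximizer $w$.

\subsubsection{The maximizer}
The function $F(t,\cdot)$ is homogeneous of degree $K$. It is smooth near $w$, and all its partial derivatives are strictly positive. If $w(y)=0$, adding $\e>0$ to $w(y)$ would increase $F$ by an amount of order $\e$ and $\|w\|_r$ by $O(\e^r)$, contradicting maximality. Thus $w>0$.

Define expectations $\E_1,\dots,\E_N$ on $G$ by
\[
\E_1h=\frac1{F(t,w)}\int T_{\lambda_1t}\big(|T_tf|^2\big)\,W_1\,h,
\qquad
\E_lh=\E_{l-1}\frac{T_{\lambda_lt}(W_lh)}{V_l}.
\]
By the chain rule, $\partial\log F(t,we^{\e h})=K\,\E_Nh$ for real $h$. Since $w$ maximizes $F(t,w)/\|w\|_r^K$, it follows that
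\begin{equation}
\label{eq: EL}
\E_Nh=\int w^rh .
\end{equation}

\subsubsection{Energies of the weights}
Put $R_{l,a}=S_aW_l/W_l$ and $e_l=\E_l(LW_l/W_l)=\sum_a\nu(a)(1-\E_lR_{l,a})$. For $l\geq2$ put also $g_{l,a}=S_aV_l/V_l$ and
\[
J_l=\sum_a\nu(a)\,\E_{l-1}\Big[g_{l,a}\big(g_{l,a}^{\kappa_l-1}-1\big)^2\Big].
\]
We claim that
\begin{equation}
\label{eq: energies}
e_l\geq0\quad(1\leq l\leq N),\qquad J_l\leq r\,e_N\quad(2\leq l\leq N).
\end{equation}
Since $S_a$ commutes with the semigroup, $g_{l,a}=T_{\lambda_lt}(W_lR_{l,a})/V_l$. By Jensen's inequality,
\begin{equation}
\label{eq: jensen}
\E_{l-1}\Phi(g_{l,a})\leq\E_l\Phi(R_{l,a})\qquad\text{for every convex }\Phi .
\end{equation}
Also $R_{l-1,a}=g_{l,a}^{\kappa_l}$. Using \eqref{eq: jensen} repeatedly with power functions, and then \eqref{eq: EL}, we get $\E_lR_{l,a}^{q_l}\leq\E_NR_{N,a}^r=1$. Hence $\E_lR_{l,a}\leq1$, and $e_l\geq0$.

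Next let $\psi_q(y)=y^q-1-q(y-1)$, which is convex and nonnegative on $(0,\infty)$ for $q\geq1$. We have the identities
\[
\psi_{2\kappa-1}(y)=y\big(y^{\kappa-1}-1\big)^2+2\psi_\kappa(y),
\qquad
\psi_{q\kappa}(y)=\psi_q(y^\kappa)+q\,\psi_\kappa(y).
\]
The first one, with \eqref{eq: exponents} and \eqref{eq: jensen}, gives $J_l\leq\sum_a\nu(a)\E_l\psi_{q_l}(R_{l,a})$. The second one, with \eqref{eq: jensen}, shows that this sum is nondecreasing in $l$. For $l=N$ it equals $re_N$, because $\E_NR_{N,a}^r=1$. This proves \eqref{eq: energies}.

\subsubsection{Estimate of the first derivative}
Let $w_\e$ be the curve from Lemma \ref{l: top} with $\mu=\mu_N$. Let $W_{l,\e}$ and $V_{l,\e}$ be given by \eqref{eq: weights} for the pair $(t+\e,w_\e)$. Put
\[
H(\e)=\log F(t+\e,w_\e).
\]
Then $H(\e)\leq\log\cB(t+\e)$, with equality at $\e=0$. By the symmetry of the semigroup,
\begin{equation}
\label{eq: split}
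H(\e)=\log\int Q_\e\cdot T_{\mu_1\e}W_{1,\e},
\qquad Q_\e=T_{\lambda_1t-\e}\big(|T_{t+\e}f|^2\big).
\end{equation}
Apply Lemma \ref{l: poon} with $u=T_{\mu_1t}f$ and $\sigma=\lambda_1t-\e$. It gives
\begin{equation}
\label{eq: gamma}
\gamma:=-\partial\log Q_\e\geq0,\qquad \partial^2\log Q_\e\geq-\frac{\gamma}{\lambda_1t}.
\end{equation}
From \eqref{eq: weights} we obtain
\[
\E_{l-1}\,\partial\log W_{l-1,\e}=\kappa_l\big(\E_l\,\partial\log W_{l,\e}-\lambda_le_l\big).
\]
Moreover $\E_N\,\partial\log w_\e=0$, by \eqref{eq: EL} and $\|w_\e\|_r=1$. Therefore, by \eqref{eq: energies},
\begin{equation}
\label{eq: first}
-H'(0)=\E_1\gamma+\mu_1e_1+\sum_{l=2}^NK_l\lambda_le_l\geq\E_1\gamma+\lambda_Ne_N .
\end{equation}

\subsubsection{Estimate of the second derivative}
By \eqref{eq: sum}, \eqref{eq: split} and \eqref{eq: gamma},
\[
H''(0)\geq-\frac{\E_1\gamma}{\lambda_1t}+\E_1\cD_{\mu_1}[W_1].
\]
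For $l\geq2$, Lemma \ref{l: power} gives
\[
\E_{l-1}\cD_{\mu_{l-1}}[W_{l-1}]\geq\kappa_l\left(\E_l\cD_{\mu_l}[W_l]-\frac{\mu_{l-1}^2}{\lambda_lt}\,J_l\right).
\]
At the last level, $\E_N\cD_{\mu_N}[W_N]\geq0$ by \eqref{eq: EL} and the choice of $w_\e$. Combining these inequalities with \eqref{eq: energies} and \eqref{eq: first}, we arrive at
\begin{equation}
\label{eq: ode}
H''(0)\geq-\frac1t\left(\frac{\E_1\gamma}{\lambda_1}+re_N\sum_{l=2}^N\frac{K_l\mu_{l-1}^2}{\lambda_l}\right)\geq\frac{\eta}{t}\,H'(0),
\end{equation}
where
\[
\eta=\frac1{\lambda_1}+r\sum_{l=2}^N\frac{K_l\mu_{l-1}^2}{\lambda_l\lambda_N}.
\]
The number $\eta$ does not depend on $t$, and $\eta\lesssim1/m$ by \eqref{eq: speeds}.

\subsubsection{Proof of Proposition \ref{p: convex}}
Regard $\log\cB$ as a function of $y=t^{1+\eta}$. Since
\[
\frac{d^2}{dy^2}=\frac{t^{-2\eta}}{(1+\eta)^2}\left(\frac{d^2}{dt^2}-\frac\eta t\frac d{dt}\right),
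\]
\eqref{eq: ode} shows that at every $y>0$ this function is touched from below by a smooth function with nonnegative second derivative at $y$.

Suppose that $\log\cB$ exceeds its chord somewhere on an interval $[y_1,y_2]\subset[0,\infty)$. Subtract the chord and also $\delta(y-y_1)(y_2-y)$, with $\delta>0$ small. The result has an interior maximum. At that point the touching function has second derivative at most $-2\delta$, a contradiction. \qed

\subsection{Estimate at an early time}
We need the standard two-point estimate
\[
\Re\Big[(\zeta-\omega)\overline{\big(|\zeta|^{p-2}\zeta-|\omega|^{p-2}\omega\big)}\Big]
\approx\big||\zeta|^{p/2-1}\zeta-|\omega|^{p/2-1}\omega\big|^2,\qquad\zeta,\omega\in\C;
\]
both sides are comparable to $(|\zeta|+|\omega|)^{p-2}|\zeta-\omega|^2$. Sum it against the symmetric kernels of $A$ and $T_t$. For any $u$, with $v=|u|^{p/2-1}u$, this yields
\begin{equation}
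\label{eq: forms}
\begin{aligned}
\Re\sk{Lu}{|u|^{p-2}u}&\approx\sk{Lv}{v},\\
\Re\sk{u-T_tu}{|u|^{p-2}u}&\approx\sk{v-T_tv}{v}\leq t\sk{Lv}{v}.
\end{aligned}
\end{equation}

From now on let $\|f\|_p=1$ and $M=\cN_p(f)$. By H\"older's inequality and \eqref{eq: forms}, there is $C_0=C_0(p)\geq1$ such that
\[
\|T_tf\|_p\geq\Re\sk{T_tf}{|f|^{p-2}f}\geq1-C_0tM .
\]
This proves \eqref{eq: main} when $C_0sM\leq1/2$. We may thus assume that $s>t_1:=1/(2C_0M)$. Since $\|T_{t_1}f\|_p\geq1/2$, the mean value theorem and \eqref{eq: rate} provide $t_0\in[t_1/2,t_1]$ such that $u=T_{t_0}f$ satisfies
\begin{equation}
\label{eq: t0}
\|u\|_p\geq1/2,\qquad t_0\,\cN_p(u)\leq2\log2 .
\end{equation}

\begin{lemma}
\label{l: early}
For every $m\geq1$ we have $\cB(t_0)\geq\exp(-C_pm^\alpha)$.
\end{lemma}

\begin{proof}
Let $h=|u|/\|u\|_p$, $w=h^{p/r}$ and $\tau=(\lambda_1+\dots+\lambda_N)t_0\leq Nm^\alpha t_0$. Then $\|w\|_r=1$ and $h^2=w^{r-K}$. Repeated use of $T_t(V^\kappa)\geq(T_tV)^\kappa$ in \eqref{eq: weights} gives $T_{\lambda_1t_0}W_1\geq(T_\tau w)^K$. By Jensen's inequality for the probability density $w^r$,
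\[
\cB(t_0)\geq\frac14\int w^{r-K}(T_\tau w)^K\geq\frac14\sk{T_\tau w}{w^{r-1}}^K .
\]
Let $v=w^{r/2}=h^{p/2}$, so that $\|v\|_2=1$. The kernel of $T_\tau$ is symmetric, and
\[
w(x)^{r-1}w(y)+w(y)^{r-1}w(x)\geq2v(x)v(y).
\]
Together with Jensen's inequality for the spectral measure of $v$, this gives
\[
\sk{T_\tau w}{w^{r-1}}\geq\sk{T_\tau v}{v}\geq\exp\big(-\tau\sk{Lv}{v}\big).
\]
Passing to the modulus does not increase the quadratic form of $L$. Hence $\sk{Lv}{v}\lesssim\cN_p(u)$ by \eqref{eq: forms}, and $\tau\sk{Lv}{v}\lesssim m^\alpha$ by \eqref{eq: t0}.
\end{proof}

\subsection{Summary}
We have $1<s/t_0\leq4C_0sM$. By \eqref{eq: size}, \eqref{eq: chord} and Lemma \ref{l: early},
\[
2\log\frac1{\|T_sf\|_p}\leq\log\frac{\cB(0)}{\cB(s)}\lesssim(4C_0sM)^{1+\eta}\,m^\alpha .
\]
Choose $m=\log(e+sM)$. Since $\eta\lesssim1/m$, we get $(4C_0sM)^\eta\lesssim1$. This is \eqref{eq: main}, and the proof of Theorem \ref{t: main} is complete. \qed

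\end{document}
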